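# Ordering of Orbits with a Common Code and the Broucke Transition at Every Odd Rank in the Anisotropic Kepler Problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the set of all orbits of the planar anisotropic Kepler problem (AKP) that share one binary code. We show that it has a greatest and a least element. From this we deduce that a stable self-retracing periodic orbit (PO) is always accompanied by an unstable non-retracing one. We then prove that a transition from instability to stability occurs at every odd rank $n\ge3$.

The code of an orbit lists the signs of $x$ at its crossings of the heavy axis $y=0$. A PO with $2n$ crossings has rank $n$. Let $\gamma<1$ be the ratio of the light mass to the heavy one. Gutzwiller [2,3] and Devaney [5] showed that codes are realized by orbits when $\gamma<8/9$; see also [6]. Gutzwiller conjectured that the orbit is unique. The stable POs computed by Broucke [7] and by Contopoulos and Harsoula [8] are numerical counterexamples; see [4] for an account up to 1990. Recent rigorous work, such as [9,10], deals with the existence of orbits in the $N$-centre and spatial problems.

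The closest earlier work is that of Shimada, Sumiya and Kubo [1]. They sort the POs symmetric under $y\to-y$ into three classes:

- (a) self-retracing ($R$);
- (b) non-retracing ($NR$), with no perpendicular crossing of the heavy axis;
- (c) non-retracing, with perpendicular crossings.

At ranks 3, 5 and 15 they observed numerically that an unstable class (a) orbit becomes stable while an unstable class (b) orbit appears: $U(R)\to S(R)+U'(NR)$. They explained the pattern from the computed shapes of their *ribbons*, the sets of initial points with a common future code. They conjectured that this Broucke transition occurs for symmetric POs of odd rank, and asked for an analytical account of it.

We supply such an account, in the following order.

1. Section 2 shows that the return map to the section $p_y=0$ is a twist map.
2. Section 3 proves, for all $\gamma<8/9$, that the orbits of a code lie between two extremal orbits (Theorem 1).
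3. Section 4 proves that $S(R)$ forces $U'(NR)$, for every code and every $\gamma<8/9$ (Theorem 2).
4. Section 5 proves that the transition occurs at every odd rank and produces non-shrinking ribbons (Theorem 3).

To our knowledge the ordering and the transition have not been proved before. Viewing Kepler orbits in momentum space is classical [16]. The use of subsolutions for twist maps follows Angenent [11], and the link between multipliers and a Jacobi matrix follows MacKay and Meiss [12]. No numerical computation enters the proofs.

## 2. The Momentum Rectangle and the One-time Map

### 2.1 Rectangle and symbolic coding

With light mass 1 and energy $-e/2$, the equations of motion are
$$\dot x=\gamma u,\quad \dot y=v,\quad \dot u=-Wx,\quad \dot v=-Wy,\qquad W=r^{-3},\quad r(e+\gamma u^2+v^2)=2. \tag{1}$$
We take $e=1$ unless we rescale. Dividing lengths by $R$ and times by $R^{3/2}$ replaces $e$ by $Re$.

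Put $\alpha=1-\gamma$, $c=x/r$, $s=y/r$, and
$$\ell=xv-yu,\quad \Lambda=xv-\gamma yu,\quad G=xu+yv,\quad A=x(e+\gamma u^2-\gamma v^2)+2\gamma yuv .$$
Differentiation gives
$$\dot\ell=-\alpha uv,\quad \dot\Lambda=-\alpha Wxy,\quad \dot G=\tfrac1r-e,\quad \dot A=\alpha\gamma uv^2,\quad (\dot c,\dot s)=\tfrac{\Lambda}{r^2}(-s,c). \tag{2}$$
The function $A$ is invariant under scaling and under time reversal.

Since $W\ge1/8$, the coordinate $y$ oscillates. An *arc* is a collision-free piece of orbit between consecutive zeros of $v$. Its duration is bounded, and it crosses $y=0$ once. The sign $a$ of $x$ at that crossing is its *symbol*. Sturm's argument, applied to the Wronskians $\ell$ and $\Lambda$, gives:

**(S)** *On a closed arc, $u$ has at most one zero. Between consecutive zeros of $y$, the function $x$ has at most one zero.*

We identify orbits that differ by $y\to-y$, so on any given arc we may assume $v>0$. On the section $v=0$ we use coordinates of Gutzwiller's type,
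$$w=\sqrt\gamma\,u,\qquad U=\arctan w\in(-\tfrac\pi2,\tfrac\pi2),\qquad X=x(1+w^2)=2c=A\in[-2,2].$$
An arc from $(U,X)$ to $(U',X')$ defines the one-time map $f$, which preserves $dX\wedge dU=\sqrt\gamma\,dx\wedge du$.

For $X=\pm2$ the orbit lies on the heavy axis. We then define the arc with a nonzero solution of $\ddot\eta=-W\eta$, $\dot\eta(0)=0$, in place of $y$. This extends $f$ continuously. For $\gamma<8/9$ these axial arcs exist: at time $t$ from the collision $t^2W\to2/(9\gamma)>1/4$, so $\eta$ oscillates by Kneser's criterion.

The reflection $x\to-x$ and time reversal turn an arc $(U,X)\xrightarrow{a}(U',X')$ into
$$(-U,-X)\xrightarrow{-a}(-U',-X')\qquad\text{and}\qquad(-U',X')\xrightarrow{a}(-U,X). \tag{3}$$
An *orbit with code* $(a_i)_{i\in\mathbb Z}$ is a chain of arcs $(U_i,X_i)\xrightarrow{a_i}(U_{i+1},X_{i+1})$. We consider codes in which all runs of equal symbols are finite. The code of a PO is of this kind, because $x$ is concave where positive and convex where negative.

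### 2.2 Linearized flow and twist

For a variation tangent to the energy surface, put
$$g=c\,\delta v-s\,\delta u,\qquad k=c\,\delta y-s\,\delta x+\Lambda(x\,\delta u+y\,\delta v).$$
Both vanish on the direction of the flow. The energy constraint gives $\frac{d}{dt}(x\delta u+y\delta v)=W(x\delta x+y\delta y)$. Together with (2), this yields
$$\dot k=Mg,\qquad \dot g=-Wk,\qquad M=1-\alpha s^2. \tag{4}$$
The pairs $(x,u)$ and $(y,v)$ solve the same system with $M$ replaced by $\gamma$ and by 1. Hence
$$E:=kv-gy,\qquad \dot E=-\alpha s^2vg,\qquad \tfrac{d}{dt}(ku-gx)=\alpha c^2ug. \tag{5}$$
For variations tangent to the section $v=0$,
$$E=-gy=rs^2\delta u,\qquad \delta X=2sP,\qquad P:=\gamma xug-k/r. \tag{6}$$

**Lemma 1.** *Let $0<\gamma<1$. A nonzero solution of (4) has at most one zero of $g$ on a closed non-axial arc. Moreover $b:=\partial U'/\partial X>0$.*

Start from a point with $g=0$ and $k>0$, where $E\ge0$. Then $g$ becomes negative, and $E$ increases strictly as long as $g<0$. At a further zero of $g$ we would have $k<0$, so $E\le0$, which is impossible.

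A variation with $\delta U=0$, $\delta X>0$ starts in this way, because $s<0$ at the beginning of the arc. It therefore ends with $E>0$, that is, with $\delta U'>0$. ∎

### 2.3 The one-time map as a recurrence

From here to the end of Section 4 we assume $\gamma<8/9$. The next lemma, proved in Appendix A, controls collisions.

**Lemma 2.** *Let $\gamma$ range over a compact subset of $(0,8/9)$.*

*(i) If $w$ is bounded along a sequence of arcs and $\min r\to0$, then $aw'\to-\infty$.*

*(ii) There is $C\ge1$ such that every arc with $X\ge0$ has $w\le C(1+\max(w',0))$.*

Fix $U$, and let $I$ be the set of $X$ that start an arc with symbol $+$. This set is open in $[-2,2]$, and it contains 2 but not $-2$. By Lemma 1, $U'$ increases on each component of $I$.

At an endpoint that does not belong to $I$ we have $\min r\to0$, so $U'\to-\pi/2$ by Lemma 2(i). This cannot happen at a right endpoint. Hence $I$ is a single interval, mapped increasingly onto $(-\pi/2,\kappa(U)]$, where $\kappa(U)$ is the end of the axial arc.

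Let $X=D(U,U')$ be the inverse function, and set $D=2$ for $U'\ge\kappa(U)$. By Lemma 2(i) the map $(U,X)\mapsto(U,U')$ is proper, so $D$ is continuous. It satisfies $D>-2$ and is nondecreasing in $U'$. Where $D<2$ it is analytic, with $\partial D/\partial U'=1/b$.

For any $U,U'$ and any symbol $a$, define a *step* $(U,X)\xrightarrow{a}(U',X')$ by
$$X=aD(aU,aU'),\qquad X'=aD(-aU',-aU).$$
By (3), a step is either a non-axial arc or is *flat*, meaning $X=X'=2a$. Steps obey the rules (3). They also have the following property.

**(P)** *If $X\ge0$, then $w\le C(1+\max(w',0))$. If in addition $U,U'>0$, then $a=+$ and $X'\ge0$.*

For an arc, the second assertion holds because $u>0$ throughout by (S), so that $x$ increases. A flat step with $X\ge0$ has $a=+$ and $U'\ge\kappa(U)$, and Lemma 2(ii) for the axial arc applies.

Given a code and a sequence $U=(U_i)$, let $X_i^{\rm out}$ be the initial value of step $i$ and $X_i^{\rm in}$ the final value of step $i-1$. Put
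$$F_i(U)=X_i^{\rm out}-X_i^{\rm in}. \tag{7}$$
This function is continuous, and it is nondecreasing in $U_{i-1}$ and in $U_{i+1}$.

If $F(U)=0$ and one step is flat, then its neighbours are flat with the same symbol, and a run is infinite. So *the solutions of $F=0$ are exactly the orbits with the given code.*

## 3. Creation Mechanism of the Extremal Orbits

### 3.1 Statement, and a bound on subsolutions

**Theorem 1.** *Let $\gamma<8/9$, and fix a code with finite runs. There are orbits $U^-$ and $U^+$ with this code such that every orbit $U$ with this code satisfies*
$$U_i^-\le U_i\le U_i^+\qquad\text{for all } i.$$
*Each of the two inequalities is either strict for all $i$ or an equality for all $i$. If the code has period $p$, then $U^\pm$ have period $p$ and are Lyapunov unstable.*

That some orbit exists is, in substance, the result of [3,5]. The ordering and its consequences are the new part.

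Call $U$ a *subsolution* if $F_i(U)\ge0$ for all $i$. Put $C_0=0$ and $C_{d+1}=C(1+C_d)$. At each site of a subsolution we have $X_i^{\rm out}\ge0$ or $X_i^{\rm in}\le0$.

Suppose that $X_i^{\rm out}\ge0$ and $w_i>C_{d+1}$. Then (P) gives
$$w_{i+1}>C_d,\qquad a_i=+,\qquad X_{i+1}^{\rm out}\ge X_{i+1}^{\rm in}\ge0.$$
By induction, $a_i=\dots=a_{i+d}=+$. If instead $X_i^{\rm in}\le0$, the same argument runs backward by (3), and gives $d+1$ consecutive symbols $-$. Therefore
$$w_i\le C_{m+1}\quad\text{if the runs containing } a_{i-1},a_i \text{ have length at most } m. \tag{8}$$

### 3.2 An explicit subsolution

Choose all $w_i<0$, with
$$|w_{i+1}|>C(1+|w_i|)\ \text{ if } a_i=+,\qquad |w_i|>C(1+|w_{i+1}|)\ \text{ if } a_i=-. \tag{9}$$
For example, take $w_i=-K^{1+m_i}$ with $K>2C$. Here $m_i$ is the larger of two numbers: the number of consecutive symbols $+$ ending with $a_{i-1}$, and the number of consecutive symbols $-$ beginning with $a_i$.

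If a step had $X\le0$, then (P) for the reflected step would give $a=-$ and $|w|\le C(1+|w'|)$. If it had $X'\ge0$, then (P) for the reversed step would give $a=+$ and $|w'|\le C(1+|w|)$. Both contradict (9). Hence $X_i^{\rm out}>0>X_i^{\rm in}$, and $F_i>0$ for all $i$.

### 3.3 End of the proof

Let $U^+$ be the pointwise supremum of all subsolutions. By (8), $U_i^+<\pi/2$. By monotonicity and continuity of $F$, the sequence $U^+$ is itself a subsolution. If $F_i(U^+)>0$, then raising $U_i^+$ slightly would give a larger subsolution. So $F(U^+)=0$, and $U^+$ lies above every orbit. Reflection gives $U^-$.

If two ordered orbits agree at $i$, then the strict twist in (7) makes them agree at $i\pm1$, and hence everywhere. If the code has period $p$, the shift by $p$ preserves the set of orbits and its order. It therefore fixes $U^\pm$.

It remains to prove instability. Repeat the construction for sequences $(U_i)_{i\le0}$ with $F_i\ge0$ for $i<0$, keeping $U_0>U_0^+$ fixed at a value that $U^+$ does not take. The argument for (8) again gives a uniform upper bound. We obtain a backward orbit $U\ge U^+$ that does not lie on the PO.

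Every limit of its shifts by multiples of $p$ into the far past is a complete orbit above $U^+$, and so equals $U^+$. Thus the backward orbit converges to $U^+$ in the past, and $U^+$ is unstable. The same holds for $U^-$. ∎

## 4. Stable and Unstable Periodic Orbits in AKP

### 4.1 Multipliers and ribbons

Let $U$ be an orbit of period $p$, and let $\mathcal L$ be the derivative of $F$ at $U$. Since $f$ preserves area,
$$(\mathcal L\xi)_i=\xi_{i+1}/b_i+\xi_{i-1}/b_{i-1}-d_i\xi_i$$
for some numbers $d_i$. Only Lemma 1 is needed here, so $\mathcal L$ is defined for all $\gamma<1$.

Let $\lambda$ be the lowest eigenvalue of $-\mathcal L$ on $p$-periodic sequences. By the Perron–Frobenius theorem it is simple and has a positive eigenvector $\xi^*$. Put $\Delta=\operatorname{tr}Df^p$. Floquet theory [13, Ch. 7] gives the following.

- If $\lambda>0$, then $\Delta>2$.
- If $\lambda=0$, then $\Delta=2$.
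- If $\lambda$ has just passed below zero, then 0 lies inside the first spectral band, and $|\Delta|<2$.

So along a family that starts with $\lambda>0$, hyperbolicity is first lost at the multiplier $+1$, with a neutral mode of constant sign.

The extremal orbits have $\lambda\ge0$. Otherwise $U^++\varepsilon\xi^*$ would be a larger subsolution for small $\varepsilon>0$, and similarly for $U^-$. In particular they are never elliptic.

Let $\mathcal R$ be the limiting ribbon of a code of period $p$, that is, the set of points with that infinite future code. Since $f^p(\mathcal R)\subset\mathcal R$, the set $\bigcap_{m\ge0} f^{mp}(\mathcal R)$ has the same area as $\mathcal R$. Its points have the full two-sided code. Therefore *a ribbon of positive area forces $U^+\ne U^-$.*

### 4.2 Orbit symmetry

**Theorem 2.** *Let $\gamma<8/9$. Let $\Gamma$ be a PO that is self-retracing or crosses the heavy axis perpendicularly, and let $p$ be the least period of its code. Exactly one of the following holds.*

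*(A) $\Gamma$ is the only orbit with its code. It is unstable and not elliptic.*

*(B) $\Gamma$ lies strictly between $U^-$ and $U^+$. These two unstable POs are time reverses of each other, are non-retracing, and have no perpendicular crossing.*

*In case (B), the orbits $U^\pm$ are of class (b) if and only if $p$ is odd. The period $p$ is odd whenever $\Gamma$ is of class (a). In particular, every stable class (a) orbit shares its code with an unstable class (b) orbit.*

Time reversal acts on sequences by $(R_mU)_i=-U_{m-i}$, and it reverses the order. An orbit with a rest point at site $i$ is fixed by $R_{2i}$. An orbit with a perpendicular crossing in arc $i$ is fixed by $R_{2i+1}$.

Thus some $R_m$ fixes $\Gamma$. It preserves the code, so it exchanges $U^+$ and $U^-$. If $U^+=U^-$, we are in case (A).

Suppose that $U^+\ne U^-$. Then no reversal fixes either of them, since any reversal that preserves the code exchanges them. So they have neither rest points nor perpendicular crossings, and they differ from $\Gamma$. This is case (B).

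A PO fixed by no reversal is symmetric under $y\to-y$ exactly when its sequence has an odd period. For $U^\pm$ this means that $p$ is odd. A class (a) orbit is invariant under time reversal and under the reflection separately. Its sequence therefore has an odd period, and so does its code. ∎

## 5. Application: the Transition at Every Odd Rank

For $n=2j+1\ge3$, consider the code of period $n$ with
$$a_0=-,\qquad a_1=\dots=a_{2j}=+. \tag{10}$$
For $n=3$ this is, up to reflection, the code of Broucke's orbit.

**Theorem 3.** *For every odd $n\ge3$ there are $\gamma_n\in(0,1)$, $\varepsilon_n>0$ and an analytic family of class (a) POs $\Gamma_n(\gamma)$, $0<\gamma<\gamma_n+\varepsilon_n$, of rank $n$ and code (10), with the following properties.*

*(i) For small $\gamma$, $\Gamma_n$ is the only orbit with its code. It is hyperbolic for all but finitely many $\gamma<\gamma_n$.*

*(ii) Class (b) orbits with the same code branch off at $\gamma_n$.*

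*(iii) $\Gamma_n$ is elliptic for $\gamma_n<\gamma<\gamma_n+\varepsilon_n$. For almost every such $\gamma$ it is Lyapunov stable, and its limiting ribbon has interior points.*

*(iv) For $n\ge5$ we have $\gamma_n<8/9$, so the stable orbit coexists with the unstable pair of Theorem 2. Moreover there is one $\gamma^*<8/9$ such that this pair exists for all odd $n\ge5$ and all $\gamma\in(\gamma^*,8/9)$.*

### 5.1 High anisotropy

The starting point is the following criterion, proved in Appendix B.

**Lemma 3.** *A PO with $|w_i|<1$ for all $i$ has $\lambda>0$.*

We claim that, for fixed $n$ and small $\gamma$, all orbits with code (10) satisfy $|w_i|<1$.

Take an arc with $X\ge0$ and $w\ge1/2$, and rescale it so that $r(0)=1$. Then $e+\gamma u(0)^2=2$ and $\gamma u(0)^2\ge2/5$. As long as $u\ge u(0)/2$, the following hold.

- $r\le20$, so the duration is bounded.
- $r\ge1/2$ for $t\le1/4$, and $r\ge x\ge r_*:=\sqrt{\gamma/160}$ afterwards.
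- Where $r\le1/2$, we have $v^2\ge2/r-2\ge1/r$.

Hence
$$u(0)-u\le\int r^{-2}dt\le O(1)+\int\max(|y|,r_*)^{-3/2}dy=O(\gamma^{-1/4}).$$
Since $u(0)\ge\sqrt{2/(5\gamma)}$, it follows that $w'\ge(1-O(\gamma^{1/4}))\,w$.

By (P), a site with $w_i\ge1$ and $X_i\ge0$ would then be followed by $n$ symbols $+$, which is impossible. The other sign combinations follow from (3). This proves the claim.

Consider the box of $n$-periodic sequences between the subsolution (9) and the strict supersolution obtained from it by reflection. For large $K$ the box contains $U^\pm$. The field $-F$ points outward on its boundary, so it has degree 1. By Lemma 3 every zero has $\det(-\mathcal L)>0$. So there is exactly one zero, and $U^+=U^-$.

### 5.2 The symmetric orbits

The reversal $R_1$ preserves (10), so it fixes the unique orbit just found. We call any $n$-periodic orbit with code (10) that is fixed by $R_1$ *symmetric*.

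A symmetric orbit leaves a point $(-r_0,0)$ at $t=0$, with $u=0$ and $v>0$. It comes to rest at site $j+1$, at a time $t_b$, so it is of class (a). By (S), $x$ has a single zero $t_x$ in $(0,t_b)$. Therefore $u>0$ on $(0,t_b)$.

We need three facts about these orbits.

**(1) $X_1>0$.** For $\gamma<8/9$ we have
$$X_1=D(U_1,U_2)>D(U_1,-U_1)=-X_1.$$
The sign persists along continuous families for all $\gamma<1$. Indeed, a point with $x=v=0$ is a centre of symmetry of the orbit, and $X_1=0$ would force $a_2=-a_{-1}$.

**(2) $r_0\le1$.** On $[0,t_x]$ the function $\Lambda$ is negative and increasing. By (1), $v$ is positive and decreasing there. Since $\dot c=\Lambda\dot v$,
$$1=c(t_x)-c(0)\le|\Lambda(0)|\,v(0)=2-r_0 .$$

**(3) If $r_0$ is bounded below, so is $r$.** Up to site 1, $|\ell|$ increases. Hence
$$r_0\le r_0(2-r_0)=\ell(0)^2\le\ell^2\le2r/\gamma. \tag{11}$$
At site 1 we have $x>0$ and $u\ge|\ell(0)|/2$. From then on $x$ increases, which keeps $r$ bounded below.

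The essential step is the next lemma, proved in Appendix C.

**Lemma 4.** *(i) If $j\ge2$, then $r_0\to0$ as $\gamma\uparrow8/9$, uniformly over all $j$ and all symmetric orbits.*

*(ii) There is no sequence of symmetric orbits with $\lambda\ge0$, $r_0\to0$ and $\gamma\uparrow8/9$, even if $j$ is allowed to vary.*

*(iii) There is no sequence of symmetric orbits with $j=1$, $\lambda\ge0$, $r_0\to0$ and $8/9\le\gamma<1$.*

### 5.3 Continuation, and end of the proof

Symmetric orbits are zeros of the analytic function $U_{j+1}(\gamma,r_0)$. If $\lambda\ge0$, its derivative in $r_0$ does not vanish. Otherwise the variation of $r_0$ would give a nonzero periodic solution of $\mathcal L\xi=0$ with $\xi_{1-i}=-\xi_i$, whereas any such solution is a multiple of $\xi^*$.

So the orbit of Section 5.1 continues analytically as long as $\lambda\ge0$. Let $\gamma_n\le1$ be the supremum of the range over which it does.

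We check that $r_0$ stays bounded below as $\gamma\uparrow\gamma_n$.

- If $\gamma_n<8/9$, this follows from (8) and Lemma 2(i).
- If $n\ge5$, Lemma 4(i,ii) shows that $\gamma_n<8/9$.
- If $n=3$ and $\gamma_n\ge8/9$, it follows from Lemma 4(ii,iii).

By facts (2) and (3), a subsequence converges to a symmetric orbit at $\gamma_n$. This excludes $\gamma_n=1$, because a Kepler orbit with $\ell\ne0$ never comes to rest. The limit has $\lambda\ge0$, so the family extends analytically beyond $\gamma_n$.

The function $\lambda(\gamma)$ is analytic, and it is positive for small $\gamma$. It therefore has finitely many zeros in $(0,\gamma_n]$. By the definition of $\gamma_n$, it changes sign there. This proves (i), and the ellipticity in (iii).

Rüssmann's theorem [14] implies that an elliptic fixed point of an analytic area-preserving map is Lyapunov stable if its rotation number is Diophantine. As $\Delta(\gamma)$ is analytic and non-constant, this applies for almost every $\gamma$ in the interval. A whole neighbourhood of the PO then shares its code, which proves (iii).

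The determinant of $\mathcal L$ changes sign at $\gamma_n$. By invariance of the degree, other $n$-periodic zeros of $F$ accumulate at $\Gamma_n(\gamma_n)$. They are not fixed by $R_1$, because the symmetric orbit is locally unique. Modulo the period, $R_1$ is the only reversal that preserves (10). So, as in Section 4.2, these orbits are of class (b). This proves (ii).

Finally, if $U^+=U^-$, this orbit is symmetric and has $\lambda\ge0$. Lemma 4(i,ii) excludes that for all $j\ge2$ once $\gamma$ is close to $8/9$. This proves (iv). ∎

## 6. Conclusion

On the section $p_y=0$, the AKP becomes a monotone recurrence for each code. This has three consequences.

1. For $\gamma<8/9$, the orbits of a code lie between two extremal ones. For a periodic code, Gutzwiller's uniqueness question reduces to whether two POs of the least period coincide.
2. The orbit $U'(NR)$ is forced by the ordering, because time reversal exchanges the extremal orbits. It is symmetric under $y\to-y$ exactly when the least period of the code is odd.
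3. The Broucke transition conjectured in [1] occurs at every odd rank.

At ranks 5 and 15 the codes (10) differ from those computed in [1]. Granting those computations, these ranks have more than one transition below $8/9$, contrary to the preliminary count reported there.

Some points remain unproved. For $n=3$ we obtain only $\gamma_3<1$, whereas [1] reports the value $0.572$. We do not show that the bifurcation is always supercritical, so the extremal pair need not be the pair that branches off at $\gamma_n$. We also do not decide uniqueness for all codes at $\gamma=0.2$.

## Appendix A. Arcs Near Collision

We first prove the following statement.

**(Z)** *Let $\gamma<8/9$ and $e=0$. Suppose that a solution exists on a half-line of time, and that $\ddot\eta=-W\eta$ is non-oscillatory there. Then $c\to0$ and $A\to0$ at the infinite end.*

Take the half-line to be $t\ge0$. By Sturm comparison, and after reflections, $x$ and $y$ are eventually nonnegative. They are then concave and nondecreasing. Also $r\to\infty$, since otherwise $W$ would be bounded below. Hence $u,v\to0$.

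If $x\not\equiv0$, then $z=y/x$ is eventually monotone, because $\dot z=\Lambda/x^2$ and $\Lambda$ is monotone. Suppose that its limit $z_\infty$ is finite. Since $\ddot y/\ddot x=z/\gamma$, two applications of l'Hôpital's rule give $z_\infty=z_\infty/\gamma$. So $z_\infty=0$ and $r\sim x$.

The bound $\dot x\le\sqrt{2\gamma/x}$ then gives $\liminf t^2W\ge2/(9\gamma)>1/4$. This implies oscillation, a contradiction. Hence $c\to0$.

Finally $|A|\le2|c|+2\sqrt{2r}\,|\dot x|$. Here $\dot x=O(x/t)$ by concavity, and $r^{3/2}=O(t)$. So $A=O(c)$, which proves (Z).

*Proof of Lemma 2(i).* Rescale each arc so that the minimum of $r$ equals 1 and is attained at $t=0$. A subsequence converges to a solution with $e=0$ on $(-\infty,T]$, where $T\le\infty$ corresponds to the end of the arc.

By (Z), $c$ and $A$ tend to 0 at $-\infty$. In particular $y\not\equiv0$, and $v>0$ for $t<T$. Also $x\not\equiv0$, for otherwise $v$ would never vanish and $y$ would pass through 0.

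By (S), $u$ has at most one zero. After a reflection, $u>0$ near $-\infty$. At a zero of $u$ we would have $x>0$ and $A=-\gamma xv^2\le0$, whereas (2) gives $A>0$. So $u>0$ throughout, and $A$ increases from 0.

By (Z) again, $T<\infty$. Undoing the scaling gives $w'\to+\infty$.

The increasing function $x$ is concave where positive, so it is negative near $-\infty$. It cannot vanish while $y\le0$, since then $A=2\gamma yuv\le0$. Hence the symbol is $-$. ∎

*Proof of Lemma 2(ii).* Otherwise there are arcs with $X\ge0$, $w\to\infty$ and $\max(w',0)/w\to0$. Rescale them so that $r(0)=1$. A subsequence converges to a solution with $e=0$, $u(0)>0$, $x(0)\ge0$ and $A(0)\ge0$.

While $u>0$, the coordinate $x$ increases, so there is no collision. The momentum $u$ never vanishes. Off the axis this follows from the sign of $A$ as above, and on the axis it follows from the energy relation.

Thus $A$ is nondecreasing for all $t\ge0$ and does not tend to 0. By (Z), $\dot\eta$ has a first positive zero $T$, which is simple. Therefore $w'/w\to u(T)/u(0)>0$, a contradiction. ∎

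## Appendix B. Arcs with Small Momenta

We prove Lemma 3. Take an arc with $v>0$ and $|w|,|w'|<1$. For an interior time $t$, consider the solution of (4) with $g(t)=0$. Call $t$ *late* if $gP>0$ at the start of the arc, and *early* if $gP<0$ at its end.

Every time after a late time is late. This follows from Lemma 1 and the constancy of the Wronskian of two solutions of (4).

It suffices to find a time that is both late and early. By (6), such a time gives a variation with $\xi=\delta U>0$, $\xi'=\delta U'>0$ and $\delta X<0<\delta X'$. Write
$$b\,\delta X=\xi'-a_{11}\xi,\qquad b\,\delta X'=a_{22}\xi'-\xi,$$
where $a_{11},a_{22}$ are the diagonal entries of $Df$. Then $a_{11},a_{22}>0$ and $a_{11}a_{22}>1$. So the form $\xi'\delta X'-\xi\,\delta X$ is positive definite. The sum of these forms over a period is $-\langle\mathcal L\xi,\xi\rangle$.

**An identity.** For a constant $\bar u$, put
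$$\varphi=y-\gamma\bar u\ell,\qquad \Phi=s+(u-\bar u)\Lambda,$$
$$N=sk+x\Lambda g-\gamma\bar u\,[\ell k/r-(r\dot r\ell+\alpha r^2uv)g].$$
By (1), (2) and (4), the derivative of $sk+x\Lambda g$ is $\gamma(s+u\Lambda)g$. The derivative of the bracket is $\Lambda g$. Hence
$$\dot N=\gamma\Phi g,\qquad N=k\varphi/r\ \text{ if } g=0,\qquad N=-y(1+\gamma\bar uu)P\ \text{ if } v=0. \tag{B1}$$
Write $\Phi=\Lambda(u_c-\bar u)$, where $u_c=u+s/\Lambda$. Then
$$\dot u_c=\alpha Wxys/\Lambda^2,\qquad u_c=\frac{w^2-1}{2\gamma u}\ \text{ if } v=0. \tag{B2}$$
Finally, for every $\bar u$,
$$\Theta:=\gamma\ell(s+u\Lambda)-y\Lambda=\gamma\ell\Phi-\varphi\Lambda=r\tfrac{d}{dt}(rv\Lambda).$$

**Early times.** Let $t_y$ be the zero of $y$. By symmetry we may assume that $x(t_y)>0$ and $u(t_y)\le0$. Then $\Theta(t_y)\le0$.

An interior zero of $u$ has $x>0$, because otherwise $\ell$ would have a negative maximum there, while $\ell(t_y)>0$. So $u<0$ between $t_y$ and the end. Also $\Lambda>0$ there: this is clear while $x\ge0$, and $\Lambda$ increases afterwards.

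Suppose that $\Theta(t_*)=0$ for some $t_*\le t_y$, with $x,\Lambda>0$ on $[t_*,t_y]$. Take $\bar u=u_c(t_*)\le u(t_y)\le0$. Then $\Phi$ and $\varphi$ both vanish at $t_*$.

By (B2), $u_c$ increases while $x>0$. If $x$ changes sign, then $u_c$ decreases to a positive final value. So $\Phi>0$ after $t_*$, and (B1) shows that $t_*$ is early.

**Case 1: $x>0$ from the start to $t_y$.** Here $\Lambda$ increases up to $t_y$. Let $t_\Lambda$ be the first time at which $\Lambda\ge0$. The function $rv\Lambda$ vanishes at $t_\Lambda$ and is positive afterwards. So $\Theta$ is positive somewhere in $(t_\Lambda,t_y)$, and it has a zero $t_*\in(t_\Lambda,t_y]$. This time is early.

By (B2), $\Phi<0$ on $(t_\Lambda,t_*)$. If $t_\Lambda$ is not the start, then $u<0$ at the start. In that case $u_c>0\ge\bar u$ and $\Lambda<0$ before $t_\Lambda$, so $\Phi<0$ there too.

At the start we have $1+\gamma\bar uu>0$. This is clear if $u\le0$, and otherwise it follows from $\bar u\ge(w^2-1)/(2\gamma u)$. By (B1), $t_*$ is also late.

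**Case 2: $x\le0$ at the start.** Then $u>0$ at the start, and $u$ vanishes at some $t_u\le t_y$, with $x,\Lambda>0$ on $[t_u,t_y]$.

Take $g(t_u)=0$, with $g>0$ before $t_u$. By (5), $ku<gx$ at the start, and hence
$$P>\frac{gx(w^2-1)}{2u}\ge0 .$$
So $t_u$ is late. If $x\le0$ at the end, the same computation shows that $t_u$ is early.

If $x>0$ at the end, then $x(1-\gamma v^2)=A>X'>0$ at $t_u$. This gives $r(t_u)>\gamma$, and so $\Theta(t_u)=xvs(\gamma-r)\ge0$. A zero of $\Theta$ in $[t_u,t_y]$ is then both early and late. ∎

## Appendix C. Passage from Near-Collision to Rest

We prove Lemma 4. The idea is to follow $y$ and one solution $k$ of (4) along the long flight near the heavy axis. Their suitably scaled slopes have opposite signs at the beginning of the flight. If $\lambda\ge0$, they have equal signs at its end. A conserved bilinear form rules this out.

### C.1 What $\lambda\ge0$ implies

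Along a symmetric orbit, let $(k,g)$ solve (4) with $(k,g)(0)=(-1,0)$. Let $\xi_i=\delta U_i$ be the corresponding solution of $\mathcal L\xi=0$. The function $E$ is even in time, and it is negative up to site 1 by (5). Hence $\xi_0=\xi_1<0$.

The eigenvector $\xi^*$ is invariant under $i\to1-i$. So the Wronskian $(\xi_{i+1}\xi_i^*-\xi_i\xi_{i+1}^*)/b_i$ vanishes at $i=0$. Its increments are $\lambda\xi_i\xi_i^*$.

If $\lambda\ge0$, it follows that $\xi_i/\xi_i^*$ is negative and nonincreasing for $i\ge0$. By the symmetry about the rest point, $\xi^*_{j+2}=\xi^*_j$ and
$$\delta X_{j+1}=(\xi_{j+2}-\xi_j)/(2b_j)\le0 .$$
Within an arc, $E$ is largest at the zero of $g$, and there $E=kv<0$. With (6) we obtain
$$yg-vk>0\ \text{ on }[0,t_b],\qquad yk\ge0\ \text{ at } t_b. \tag{C1}$$

### C.2 Logarithmic time

We use the variables of McGehee and Devaney [15,5]:
$$x+i\sqrt\gamma\,y=\rho\exp(i\phi),\quad d\tau=\sqrt\gamma\,\rho^{-3/2}dt,\quad V=\sqrt{\gamma/\rho}\,G,\quad L=\Lambda/\sqrt\rho,\quad S(\phi)=\rho/r.$$
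With primes denoting $d/d\tau$, the equations become
$$\rho'=V\rho,\quad \phi'=L,\quad L'=S_\phi-\tfrac12VL,\quad V'=\tfrac12(L^2-e\rho),\quad V^2+L^2+e\rho=2S.$$
To a solution of (4) we attach
$$Z_1=\rho^{-3/4}k,\qquad Z_2=\rho^{3/4}g/\sqrt\gamma-\tfrac34VZ_1.$$
We attach $\widetilde Z$ to $(y,v)$ in the same way. Both vectors satisfy an equation of the form
$$Z'=\big(\Omega+O(\phi^2+L^2+e\rho)\big)Z,\qquad \Omega=\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix},\quad \omega^2=\frac1\gamma-\frac98. \tag{C2}$$
The determinant $\widetilde Z_1Z_2-\widetilde Z_2Z_1$ has the sign of $yg-vk$.

### C.3 The end of the flight

Take $\gamma=8/9$ and $e=1$. On the axial orbit, with the rest point at $\tau=0$, we have $\rho=2\operatorname{sech}^2(\tau/\sqrt2)$. Both equations (C2) reduce to
$$Z_1''=-\tfrac3{16}\rho Z_1,\qquad Z_2=Z_1'. \tag{C3}$$
Let $\psi$ be the solution that tends to 1 at $-\infty$. While it is positive, it is decreasing. Hence, for $\tau\le0$,
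$$\psi(\tau)\ge1-\tfrac3{16}\int_0^\infty2\sigma\operatorname{sech}^2(\sigma/\sqrt2)\,d\sigma=1-\tfrac34\ln2>0,\qquad \psi'(\tau)<0 .$$
Every solution of (C3) therefore has at most one zero on $\tau\le0$. Its limiting slope is
$$Z_2(-\infty)=\psi(0)Z_2(0)+|\psi'(0)|\,Z_1(0). \tag{C4}$$

*Proof of Lemma 4(i).* The function $\kappa$ is increasing, by Sturm separation. Reversing the last two arcs before the rest point gives
$$U_1\ge U_{j-1}>-\kappa(\kappa(0)).$$
As $\gamma\uparrow8/9$, the right side tends to $\pi/2$. Otherwise a solution of (C3) would have two zeros on a half-line. Since $r=2\cos^2U_1$ at site 1, (11) gives $r_0\to0$. ∎

### C.4 The beginning of the flight

Let $r_0\to0$, with $\gamma$ tending to a value in $[8/9,1]$, and rescale lengths by $r_0$. The orbits converge to the solution with $e=0$ that starts from $(x,y,u,v)=(-1,0,0,\sqrt2)$.

On this solution $A(0)=2\gamma$. As in Appendix A, $u>0$ and $A\ge2\gamma$ for all $t>0$. Also $G>0$, so there is no collision.

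For $\gamma<1$, the function $V$ increases, and LaSalle's principle shows that the orbit tends to an equilibrium of the variables $(\phi,L,V)$. Since $A\ge2\gamma$, this equilibrium is $\phi=L=0$, $V=\sqrt2$, where $A=2$. For $\gamma=1$ the orbit is a parabola with the same limit.

**The function $g$ stays positive.** Put $B=u(ku-gx)/g$. Then $B=O(t^3)$ near $t=0$, and
$$\dot B=\alpha c^2u^2+WB^2/u^2 .$$
We claim that
$$\alpha c^2u^2+\frac{WG^2}{4u^2}\le\frac1{2r}. \tag{C5}$$
Let $\sigma=v/(\sqrt\gamma u)$. Since $\alpha/\gamma\le1/8$, it is enough to show that
$$\frac{c^2}{1+\sigma^2}+\Big(\frac G{ru}\Big)^2\le2,\qquad\text{where}\quad \frac G{ru}=c+\sqrt\gamma\,\sigma s .$$

If $\sigma^2\le1/2$, the difference of the two sides is a quadratic form in $(c,s)$. It has positive trace, and its determinant is $\sigma^2[(2-\gamma\sigma^2)/(1+\sigma^2)-\gamma]\ge0$. So (C5) holds in this case, for any $e\ge0$.

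If $\sigma^2\ge1/2$, we use the identity $2\gamma r\frac{d}{dt}(ru)=A-\alpha\gamma xu^2$, valid for $e=0$. It gives
$$r\tfrac{d}{dt}(ru)\ge1-\alpha/\gamma\ge\tfrac78=\tfrac78\,r\dot G .$$
So $0<G/(ru)\le8/7$, and $2/3+64/49<2$. This proves (C5).

As $\dot G=1/r$, comparison gives $0<B<G/2$ for all $t>0$. Thus $g>0$ for all $t>0$, and $k>0$ once $x>0$.

**The function $y$ changes sign.** For $e=0$,
$$\tfrac{d}{dt}\big(s-Gv+\tfrac\alpha2yu^2\big)=\tfrac\alpha2u^2v .$$
If $y$ stayed positive, so would $v$, by concavity. The bracket would then increase from 0. But it is at most $(1+\alpha/\gamma)s$, which tends to 0.

**The slopes have opposite signs.** Now let the limiting value be $\gamma=8/9$, and assume (C1) along the sequence. The equilibrium is approached exponentially in $\tau$. So $Z_2$ and $\widetilde Z_2$ converge exponentially, to limits $\beta$ and $\tilde\beta$.

Since $k>0$ eventually, $\beta\ge0$. Suppose that $\beta=0$, so that $Z_1$ tends to a positive constant. Choose a second solution of (4) which at some positive time has the same $g$ and a slightly larger $B$, still below $G/2$. Its $k$ is also eventually positive. But its constant Wronskian with $Z$ forces its limiting slope to be negative. Hence $\beta>0$.

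In the limit we have $yg-vk\ge0$. So $k\ge0$ at the first positive zero of $y$, and $k>0$ afterwards. The same inequality then forbids a second zero of $y$, so $\tilde\beta\le0$.

If $\tilde\beta=0$, then $\widetilde Z_1$ tends to a negative constant, and $\widetilde Z_1Z_2-\widetilde Z_2Z_1$ becomes negative. This is impossible, so
$$\beta\tilde\beta<0. \tag{C6}$$

### C.5 Matching the two ends

*Proof of Lemma 4(ii).* Let $[0,T]$ be the interval of $\tau$ that corresponds to $[0,t_b]$. Near the equilibrium of C.4, the pair $(\phi,L)$ contracts exponentially and $e\rho$ expands exponentially.

The orbits enter a small neighbourhood of this equilibrium after a bounded time. They leave it along the axial orbit, and reach the first zero of $u$ a bounded time later. Therefore $T\to\infty$, and
$$\phi^2+L^2+e\rho\le K\big(\exp(-\theta\tau)+\exp(-\theta(T-\tau))\big),$$
with constants $K,\theta>0$ that do not depend on the orbit.

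Since $0\le\omega\le1$, we have $\|\exp(\pm\tau\Omega)\|\le2+\tau$. On $[0,T/2]$, the vector $\exp(-\tau\Omega)Z$ thus solves a linear equation with coefficient $O((1+\tau)^2\exp(-\theta\tau))$.

By dominated convergence, its value at $T/2$ converges, and the second component tends to $\beta$. The same holds for $\widetilde Z$, with limit $\tilde\beta$.

The form
$$\Pi=\omega^2Z_1\widetilde Z_1+Z_2\widetilde Z_2$$
is invariant under $\exp(\tau\Omega)$. As $\omega\to0$, (C6) gives $\Pi(T/2)\to\beta\tilde\beta<0$.

Now argue in the same way backward from $T$, after normalizing $Z(T)$ and $\widetilde Z(T)$ to unit length and passing to a subsequence. At the rest point $V=0$. By (C1), up to a common sign, $\widetilde Z(T)=(1,0)$ and $Z(T)$ lies in the closed first quadrant.

By (C4), the two limiting slopes are nonzero and have the same sign. So $\Pi(T/2)>0$ far along the sequence, a contradiction. ∎

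*Proof of Lemma 4(iii).* For $j=1$ we have $y(t_b)<0$, so (C1) gives $k(t_b)\le0$. We show that in fact $k(t_b)>0$.

After $t_x$, the function $\Lambda$ decreases from a negative value until $y=0$, and then increases to $\Lambda(t_b)=0$. So $z=y/x$ decreases on $(t_x,t_b]$.

By C.4 we can fix a large rescaled time $t^*$ at which, far along the sequence, $k,g>0$, $B<G/2$, $|z|$ is small and $A$ is close to 2. Since $2c(t_b)=A(t_b)\ge A(t^*)$, the function $|z|$ is small on all of $[t^*,t_b]$.

Integrating $\dot v=z\dot u$ back from $t_b$ shows that $|v|/u$ is small there as well. So (C5) holds, $M$ is close to 1, and $\chi=G/(2xu+G)$ is close to $1/3$.

The ratio $q=g/k$ satisfies $\dot q+W+Mq^2=0$. Put
$$q_0=\frac{2u^2}{2xu+G},\qquad q_1=q_0-\frac1{2G}.$$
The value $q_0$ corresponds to $B=G/2$. So (C5) and $\dot G=1/r-e$ give $\dot q_0+W+Mq_0^2\le eq_0^2/(2u^2)$. In the original units, where $e=1$, it follows that
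$$G^2\big(\dot q_1+W+Mq_1^2\big)\le u^2\Big[\frac{\gamma+v^2/u^2}4-2\chi(M-\chi)\Big]<0 ,$$
because the bracket is close to $\gamma/4-4/9$.

At $t^*$ we have $q>q_0>q_1$. By comparison, $k$ has no zero in $[t^*,t_b)$.

The same holds for a solution with a slightly smaller $q(t^*)$. If $k(t_b)$ were zero, Sturm separation would make that solution vanish before $t_b$. Hence $k(t_b)>0$. ∎

## References

1. T. Shimada, K. Sumiya and K. Kubo, Creation mechanism of devil's staircase surface and unstable and stable periodic orbit in the anisotropic Kepler problem, arXiv:1902.09275.
2. M. C. Gutzwiller, J. Math. Phys. **14** (1973) 139.
3. M. C. Gutzwiller, J. Math. Phys. **18** (1977) 806.
4. M. C. Gutzwiller, *Chaos in Classical and Quantum Mechanics*, Springer, 1990.
5. R. L. Devaney, Invent. Math. **45** (1978) 221.
6. J. Casasayas and J. Llibre, *Qualitative Analysis of the Anisotropic Kepler Problem*, Mem. Amer. Math. Soc. no. 312, 1984.
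7. R. Broucke, in *Dynamical Astronomy*, eds. V. Szebehely and B. Balázs, University of Texas Press, 1985.
8. G. Contopoulos and M. Harsoula, J. Phys. A **38** (2005) 8897.
9. V. Barutello, G. M. Canneori and S. Terracini, arXiv:2102.07866.
10. X. Hu, Y. Ou and Z. Qiao, arXiv:2607.03244.
11. S. B. Angenent, Commun. Math. Phys. **115** (1988) 353; Ergodic Theory Dynam. Systems **10** (1990) 15.
12. R. S. MacKay and J. D. Meiss, Phys. Lett. A **98** (1983) 92.
13. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, Amer. Math. Soc., 2000.
14. H. Rüssmann, Ergodic Theory Dynam. Systems **22** (2002) 1551.
15. R. McGehee, Invent. Math. **27** (1974) 191.
16. J. Moser, Comm. Pure Appl. Math. **23** (1970) 609.
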